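\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
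\numberwithin{equation}{section}

\begin{document}

\title[All lower central series quotients of a free algebra]{All lower central series quotients of a free algebra in a symmetric tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotients $B_k$ of the lower central series of a free associative algebra $T(V)$ were determined for $k\leq 3$ by Feigin and Shoikhet, Arbesfeld and Jordan, and Bapat and Jordan. We give a closed formula for $B_k$ as a sum of Schur functors for every $k$, valid in any symmetric tensor category over $\CC$. We do the same for the quotients $N_k$ of the associated filtration by two-sided ideals $M_k$. The formulas rest on an exact description of $M_k$ by means of Kapranov's filtration on noncommutative differential forms. As corollaries, we prove the rationality conjecture of Bapat and Jordan, and disprove their injectivity conjecture for every $k\geq 4$.
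\end{abstract}
\maketitle

\section{Introduction}
For an associative algebra $A$ over $\CC$, put $L_1:=A$ and $L_{k+1}:=[A,L_k]$. These Lie ideals form the \emph{lower central series} of $A$. They generate two-sided ideals $M_k:=AL_k$, and we write $B_k:=L_k/L_{k+1}$ and $N_k:=M_k/M_{k+1}$. Throughout, $A=T(V)$ is the free algebra on an object $V$ of a symmetric tensor category. As observed in \cite{BJ}, $B_k$ and $N_k$ are sums of Schur functors of $V$, with multiplicities independent of the category. Each is therefore determined by a symmetric function, its character $\ch$.

The quotients $B_2$ and $B_3$ were found in \cite{FS} and \cite{AJ}, and the main theorems of \cite{BJ} give them, with their Hilbert series, in this generality. The $N_k$ are known for $k\leq4$, from \cite{FS,EKM} and from work of Volichenko and Stoyanova-Venkova on Lie nilpotent algebras, recalled in \cite{HM}. Beyond this range there are computations with few generators \cite{AJ,Ke}, bounds on the diagrams which occur \cite{DE,AJ,BJ,Ke}, and partial lists of such diagrams \cite{H}; see \cite{AE} for a survey. We compute $B_k$ and $N_k$ for all $k$.

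Let $F^r\subset A$ be Kapranov's filtration \cite{Ka}. It is spanned by the products of Lie polynomials in $V$, of degrees $n_1,n_2,\ldots$, with $\sum(n_i-1)\geq r$. The superalgebra $\Omega A=T(V\oplus dV)$ of noncommutative differential forms is free, so it has such a filtration too. Its forms of even degree are an associative algebra for the Fedosov product $\alpha\circ\beta:=\alpha\beta+\frac12d\alpha\,d\beta$ \cite{CQ}. Let
$$\phi:A\to(\Omega^{ev}A,\circ)$$
be the homomorphism which is the identity on $V$, and put $I_s:=\phi^{-1}(F^s\Omega A)$. Our first main result, proved in Section \ref{sec:ideals}, is:

\begin{theorem}\label{thm:ideals} For all $k\geq0$ and $s\geq1$, we have:
\begin{enumerate}
\item $M_{k+1}=F^k\cap I_{\lfloor k/2\rfloor}$,
\item $L_{2s+1}=L_2\cap M_{2s+1}$.
\end{enumerate}
\end{theorem}

Since $L_{2s+2}=[A,M_{2s+1}]$ by \cite{BJ}, this describes every term of both filtrations. The case $k=2$ of (1) is the embedding of $A/M_3$ in commutative differential forms found in \cite{FS}, and the case $s=1$ of (2) is the Key Lemma of that paper. For three generators, (1) amounts to a theorem of Pchelintsev \cite{P}. The shape of (1) was suggested by the primary decomposition of powers of determinantal ideals \cite{DEP}. The map $\phi$ is a universal form of the tensor products with Grassmann algebras used as test algebras in \cite{AJ,DK}.

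Let $p_i,h_i,e_i,s_\lambda$ be the usual symmetric functions, and put $H:=\sum h_i$ and $E(t):=\sum e_it^i$. Let $Q_r$ be the character of the part of $S(\Lie_{\geq2}V)$ with $r$ brackets. It is a polynomial in the $p_i$, given by
$$H\sum_{r\geq0}Q_rq^r=\prod_{i\geq1}(1-q^ip_i)^{-\frac1i\sum_{a|i}\mu(a)q^{-i/a}}.$$
Let $\widetilde Q_s(t)$ be obtained from $Q_s$ by the substitution
$$p_i\mapsto(1-(-t)^i)\,p_i+(-t)^{-i},$$
and define $\alpha_{s,m}$, $\zeta_{s,m}$ and $\chi_{s,r}$ by
\begin{gather*}
\sum_m\alpha_{s,m}t^m:=E(t)\widetilde Q_s(t),\qquad \zeta_{s,m}:=\sum_{i\geq0}(-1)^i\alpha_{s,m+i},\\
\chi_{s,r}:=Q_r\ \text{ if } r<2s,\qquad \chi_{s,r}:=\sum_{j=0}^{s-1}\alpha_{j,2(r-j)}\ \text{ if } r\geq2s.
\end{gather*}
Our second main result, proved in Section \ref{sec:characters}, is:

\begin{theorem}\label{thm:characters} For all $s\geq0$ (and $s\geq1$ in the third line), we have:
\begin{align*}
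\ch N_{2s+1}&=H\,(Q_{2s}-\chi_{s,2s}),\\
\ch N_{2s+2}&=H\Big(Q_{2s+1}-\chi_{s,2s+1}+\sum_{i\geq2}\alpha_{s,2s+2i}\Big),\\
\ch B_{2s+1}&=1+(p_1-1)H\sum_{r\geq0}\chi_{s,r},\\
\ch B_{2s+2}&=1+(p_1-1)H\Big(\sum_{r=0}^{2s}Q_r-\sum_{j=1}^s\chi_{j,s+j}\Big)\\
&\qquad+H\Big(\sum_{i\geq2}\zeta_{s,2s+2i}-\sum_{j=0}^{s-1}\zeta_{j,2s+2}\Big).
\end{align*}
\end{theorem}

The Hilbert series for $A_{m|n}:=T(\CC^{m|n})$ result from the substitution $p_i\mapsto\sum_a u_a^i-\sum_b(-v_b)^i$. For $V=\CC^n$ and $k\geq3$, the composition factors of $B_k$ over the Lie algebra $W_n$ of vector fields are tensor field modules $\cF_\lambda$ of character $Hs_\lambda$ \cite{AJ}. Thus the multiplicity $m_{k,\lambda}$ of $\cF_\lambda$ is the coefficient of $s_\lambda$ in $\ch B_k/H$. For instance,
\begin{equation}\label{B4}
\ch B_4/H=s_{(3,2)}+\sum_{j\geq0}\big(s_{(3,1^{2j+1})}+s_{(2,1^{2j+2})}+s_{(2,2,1^{2j+1})}\big).
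\end{equation}

As a first application, we confirm Conjecture 8.1 of \cite{BJ}, together with the stabilization of multiplicities sought in Section 8 of that paper:

\begin{corollary}\label{cor:rational} Let $k\geq3$. The Hilbert series of $B_k(A_{m|n})$ is rational, with denominator $\prod_a(1-u_a)\prod_b(1-v_b)$. For each $\lambda$, the sequence $j\mapsto m_{k,(\lambda,1^{2j})}$ is eventually constant.
\end{corollary}

By \eqref{B4}, these sequences can decrease. In fact, Conjecture 8.5 of \cite{BJ}, which would make them monotone, fails in every case left open there:

\begin{corollary}\label{cor:euler} Let $D$ be the derivation $x_i\mapsto[x_3,x_4]x_i$ of $T(\CC^4)$. For every $k\geq4$, $D$ kills a nonzero element of $B_k$ involving only $x_1$ and $x_2$.
\end{corollary}

The proofs take place in the free Poisson algebra $\gr A$. Section \ref{sec:L2} treats the Lie ideals. Section \ref{sec:lie} contains the main step, a presentation of a range of the free Poisson algebra in terms of a free Lie superalgebra. In Section \ref{sec:closed} we compute a Poisson algebra of closed forms by cohomology on projective space, in the manner of \cite{W}. Some remaining questions are listed in Section \ref{sec:open}.

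\section{Preliminaries}
In this section we introduce the Poisson counterparts of $A$ and $\phi$, and state the results which we quote.

\subsection*{Notational conventions}
Iterated brackets are nested to the right, so that $\{a,b,c\}=\{a,\{b,c\}\}$. All our spaces and maps are Schur functors and natural transformations. Hence a statement about them may be checked on the multilinear parts $X[N]$ in $N$ variables, on even vector spaces of large dimension, or on odd ones. It then holds in every symmetric tensor category \cite[Section 4]{BJ}. Unless stated otherwise, $V$ is an even vector space. Formulas extend to superspaces by the Koszul rule, and we normalize parity shifts so that no signs appear in the formulas displayed.

\medskip
We have $F^rF^{r'}\subset F^{r+r'}$ and $[F^r,F^{r'}]\subset F^{r+r'+1}$. By the PBW theorem, $\gr A$ is the free Poisson algebra $P=P(V)=S(\Lie V)$. We call the number of brackets the \emph{order}, and write $P=\bigoplus P_r$. Thus $P_0=S(V)$ and $\ch P_r=HQ_r$. Define $L_k(P)$ and $M_k(P)$ using the Poisson bracket. Clearly
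\begin{equation}\label{easy}
L_k(P)\subset\gr L_k(A),\qquad M_k(P)\subset\gr M_k(A).
\end{equation}

\begin{theorem}[\cite{BJ}, Theorem 1.3 and Corollary 1.4]\label{thm:BJ}
For odd $j$, we have $[M_j,L_k]\subset L_{j+k}$ and $M_jM_k\subset M_{j+k-1}$.
\end{theorem}

The same holds in $P$. Indeed, for distinct variables, $[z[x_1,\ldots,x_j],[y_1,\ldots,y_k]]$ is a combination of brackets of $j+k$ monomials. All terms of this identity lie in $F^{j+k-1}$, so it gives an identity in $P_{j+k-1}$, into which we may substitute. Products are treated in the same way.

Let $\cR:=\gr\Omega A=P(V\oplus dV)$. In $\cR$ we call the number of brackets the \emph{level}, and write $\cR=\bigoplus\cR^s$. Then $\Omega:=\cR^0$ is the usual de Rham algebra, and $d$ is a derivation of both operations of $\cR$.

\begin{lemma}\label{lem:phi} We have $M_{k+1}(A)\subset F^k\cap I_{\lfloor k/2\rfloor}$. The map $\phi$ induces a homomorphism of Poisson algebras $\pi:P\to\cR^{ev}$, where the even forms $\cR^{ev}$ have the bracket $\{\alpha,\beta\}+d\alpha\,d\beta$. It sends $P_r$ to the sum of the spaces of $2(r-s)$-forms of level $s$, and $\pi(\gr I_s)\subset\cR^{\geq s}$.
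\end{lemma}
\begin{proof}
For $\beta\in F^s$, we have $\alpha\circ\beta-\beta\circ\alpha\equiv d\alpha\,d\beta=d(\alpha\,d\beta)$ modulo $F^{s+1}$. So a Fedosov commutator takes $F^s$ into $dF^s+F^{s+1}$, and takes the latter into $F^{s+1}$. Hence $L_{2s+1}(A)\subset I_s$, and the first claim follows.

Now filter $\Omega^{ev}A$ by giving order $s+i$ to the $2i$-forms in $F^s$. The Fedosov product respects this filtration, and its commutator raises the order by one. The associated graded Poisson algebra is $\cR^{ev}$ with the stated bracket. Thus $\phi$ is filtered, and $\pi:=\gr\phi$ has the stated properties.
\end{proof}

In particular $\pi(M_{2s+1}(P))\subset\cR^{\geq s}$, by \eqref{easy}.

Finally, a sheaf $\cF$ on projective space is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i>0$. We use three standard facts \cite[Section 1.8]{L}. An $m$-regular sheaf is $(m+1)$-regular. The tensor product of an $m$-regular and an $m'$-regular vector bundle is $(m+m')$-regular. The bundles $\Omega^i_{\PP}(i)$ are $1$-regular, by Bott's formula.

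\section{Relations between $L_2$ and $M_j$}\label{sec:L2}
In this section $L_k$ and $M_k$ refer to $P$. Fix $s\geq0$, and put $M:=M_{2s+1}$. Among $N$ variables we single out one, $y$. We write $X[\hat x]$ for the multilinear part of $X$ in the variables other than $x$.

\begin{lemma}\label{lem:y} We have:
\begin{enumerate}
\item $L_{2s+2}[N]=\sum_{x\neq y}\{x,M[\hat x]\}$, and likewise in $A$.
\item The map $(g,(g_x))\mapsto yg+\sum_{x\neq y}\{x,g_x\}$ is a bijection from $P[\hat y]\oplus\bigoplus_{x\neq y}P[\hat x]$ to $P[N]$. In particular, $P[N]=yP[\hat y]\oplus L_2[N]$.
\item $M[N]=yM[\hat y]+L_{2s+1}[N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The right side lies in the left by Theorem \ref{thm:BJ}. By the Jacobi identity, the left side is spanned by brackets $\{f_1,\ldots,f_{2s+2}\}$ with $y$ occurring in the last entry. These have the form $\{f,g\}$, with $g\in M$ and $f$ free of $y$. The Jacobi identity and the rule $\{ff',g\}=\{f,f'g\}+\{f',gf\}$, which also holds in $A$, reduce $f$ to a variable.

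(2) The space $P[N]$ is spanned by elements $g\{x_1,\ldots,x_k,y\}$. Integration by parts, $g\{x,f\}=\{x,gf\}-\{x,g\}f$, shows that the map is onto. Both spaces have dimension $N!$.

(3) Expanding by the Leibniz rule verifies that
$$u\{a,b,v\}-v\{b,a,u\}=\{\{u,v\},ab\}+\{a,bu,v\}+\{b,u,av\}.$$
If $u\in L_{2i+1}$ and $v\in L_{2j+1}$, the right side lies in $L_{2i+2j+3}$ by Theorem \ref{thm:BJ}. Applying this $s$ times gives
$$g\{f_1,\ldots,f_{2s},h\}\equiv h\{f_{2s},\ldots,f_1,g\}\mod L_{2s+1}.$$
Now $M[N]$ is spanned by elements as on the left, with $y$ occurring in $g$ or in $h$. So modulo $L_{2s+1}$, it is spanned by elements $g\{x_1,\ldots,x_k,y\}$ with $g\in M$. Integration by parts takes these to $yM[\hat y]$, modulo $\{V,M\}\subset L_{2s+2}$.
\end{proof}

Let $l_{k,r}$ be the character of $L_k\cap P_r$.

\begin{proposition}\label{prop:L} For $s\geq1$, we have $L_2\cap M_{2s+1}=L_{2s+1}$ and
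\begin{align*}
l_{2s+2,r+1}&=l_{2s+1,r}+(p_1-1)\ch(M_{2s+1}\cap P_r),\\
l_{2,r+1}&=1+(p_1-1)H(Q_0+\cdots+Q_r).
\end{align*}
\end{proposition}
\begin{proof}
The first claim follows from (2) and (3) of Lemma \ref{lem:y}.

Now allow $s\geq0$. For $f\in M[N]$ and each variable $x$, the lemma gives a unique $f_x\in M[\hat x]$ with $f\equiv xf_x$ modulo $L_2$. Let $z$ be a new variable. Substituting $\{x,z\}$ for $x$, and summing over $x$, we find modulo $L_2$ that
$$0\equiv\{f,z\}\equiv\sum_x\{x,z\}f_x\equiv-z\sum_x\{x,f_x\}.$$
Hence $\sum_x\{x,f_x\}=0$. So for $N\geq1$, the map $f\mapsto\sum x\ot f_x$ and the bracket form an $S_N$-equivariant complex
$$0\to\big(M/(M\cap L_2)\big)[N]\to(V\ot M)[N]\to L_{2s+2}[N]\to0.$$
It is exact at both ends. By the lemma, its terms have dimensions $1$, $N$ and $N-1$ times $\dim M[N-1]$, so it is exact.

The first map preserves the order, and the second raises it by one. This gives the first formula. For $s=0$, it gives $l_{2,r+1}=l_{2,r}+(p_1-1)HQ_r+\delta_{r,0}$, where the last term accounts for the constants.
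\end{proof}

\section{From free Lie superalgebras to free Poisson algebras}\label{sec:lie}
Let $W$ be a superspace, and let $\oW$ be its parity shift. Split $\g:=\Lie W$ as $\g_0\oplus\ft$, the spans of the brackets of even and of odd length. We write this section for purely odd $W$, and regard $\ft$ as an even space by a parity shift. The bracket is then a surjection $S^2\ft\to\g_0$. Let $K$ be its kernel, and define
$$\cS=\cS(W):=S(\ft)/(K).$$
We grade $\cS$ by \emph{weight}, giving $\ft$ weight one, so that $\cS_1=\ft$ and $\cS_2=\g_0$. An element of weight $w$ and degree $w+2s$ in $W$ has \emph{level} $s$. Each $f\in\g_0$ acts on $\cS$ by a derivation $X_f$ extending $[f,-]$.

Let $\cP:=P(\oW)$. An element of degree $w+2s$ with $s$ brackets is given level $s$ and weight $w$. We write $\cP_w$ for the part of weight $w$. Note that a Lie monomial of length $k$ has weight $2-k$.

The space $\cP\oplus\theta\cP$ is a Lie superalgebra, with
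$$[f,g]=\{f,g\},\qquad[f,\theta g]=\theta\{f,g\},\qquad[\theta f,\theta g]=fg.$$
Sending $x\in W$ to $\theta x$, we obtain an algebra homomorphism $\tau:\cS\to\cP$. It preserves weight and level, and satisfies
$$\tau(x)=x,\qquad\tau([f,c])=\{\tau f,\tau c\}\qquad(x\in W,\ f\in\g_0,\ c\in\ft).$$

\begin{theorem}\label{thm:tau} The map $\tau:\cS_w\to\cP_w$ is surjective for $w\geq2$, and bijective for $w\geq4$. Moreover, let $J\subset S^2\oW=\Lie_2W$ generate the Poisson ideal $\langle J\rangle\subset\cP$ and the Lie ideal $\fa\subset\g$. Then $\langle J\rangle_w\subset\tau\big((\fa\cap\g_0)\cS\big)$ for $w\geq4$.
\end{theorem}

We first treat level one. This provides operators on $\cS$ from which all other levels follow.

\begin{lemma}\label{lem:one} In level one, $\tau$ is injective, and it is bijective in weights $\geq2$.
\end{lemma}
\begin{proof}
Let $S=S(\oW)$, with augmentation ideal $\fm$, and let $\Lambda^i=\Lambda^i\oW$. In level one, $\cP$ is $S\ot\Lambda^2$, while $\cS$ is $S\ot\Lie_3W$ modulo the submodule generated by the kernel of $\oW\ot\Lie_3W\to\Lie_4W$.

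Since $\tau([[a,b],c])=a\{b,c\}+b\{a,c\}$, the map $\tau$ identifies $\Lie_3W$ with the kernel of $\oW\ot\Lambda^2\to\Lambda^3$. We also have
$$a^2\{b,c\}=a\{ab,c\}-\tfrac12b\{a^2,c\}.$$
So the image of $\tau$ in level one is $Y:=\ker(\fm\ot\Lambda^2\to\Lambda^3)$, where $\Lambda^3$ sits in weight one. In weight two we get a surjection $\Lie_4W\to S^2\oW\ot\Lambda^2$. It is bijective, as both multilinear parts have dimension six.

It remains to see that the $S$-module $Y$ has no minimal relations of weight greater than two. Consider the exact sequence
$$\Tor_2^S(\fm\ot\Lambda^2,\CC)\to\Tor_2^S(\Lambda^3,\CC)\to\Tor_1^S(Y,\CC)\to\Tor_1^S(\fm\ot\Lambda^2,\CC).$$
The last term has weight two. By the Koszul complex, the first arrow is the map $\Lambda^3\ot\Lambda^2\to\Lambda^2\ot\Lambda^3$ moving one vector from the first factor to the second. This is a root operator of $\mathfrak{sl}_2$, acting on $\Lambda(\oW\ot\CC^2)$, between the weights $1$ and $-1$. Hence it is bijective.
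\end{proof}

For $b,c\in\ft$, we define operators
$$\omega_{bc}:S^w\ft\to\cS_w,\qquad\partial_b:S^w\ft\to\cS_{w-1}\qquad(w\geq2)$$
as follows. Suppose first that $b,c,c_1,\ldots,c_w$ are free generators. Let $\omega_{bc}(c_1\cdots c_w)$ and $\partial_b(c_1\cdots c_w)$ be the unique preimages under $\tau$ of $\{b,c\}c_1\cdots c_w$ and $\{b,c_1\cdots c_w\}$. Then specialize the generators to arbitrary elements of $\ft$. In particular, $\partial_b(c_1c_2)=[b,[c_1,c_2]]$.

By construction, $\tau$ carries $\omega_{bc}$ to multiplication by $\{\tau b,\tau c\}$, and $\partial_b$ to $\{\tau b,-\}$. Also $[X_f,\partial_b]=\partial_{[f,b]}$. For $g,h\in S^{\geq2}\ft$, we have $\omega_{bc}=-\omega_{cb}$ and
\begin{equation}\label{rules}
\begin{aligned}
\omega_{bc}(gh)&=\omega_{bc}(g)h,&\partial_b(gh)&=\partial_b(g)h+g\partial_b(h),\\
\partial_b(cg)&=\omega_{bc}(g)+c\,\partial_b(g),&X_{[a,b]}(g)&=a\,\partial_b(g)+b\,\partial_a(g).
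\end{aligned}
\end{equation}
Indeed, for free generators these are identities of level one which hold in $\cP$.

Since $\partial_bK=0$, the first line of \eqref{rules} shows that $\omega_{bc}$ and $\partial_b$ descend to $\cS_{\geq4}$. Write $\mu_c$ for multiplication by $c$. The second line gives
\begin{equation}\label{anticomm}
\partial_a\mu_b+\partial_b\mu_a=X_{[a,b]}\quad\text{on }\cS_{\geq3}.
\end{equation}

\begin{lemma}\label{lem:cancel} Let $y$ be a new odd generator, and let $w\geq4$. Then multiplication by $y$ is an injection $\cS_w(W)\to\cS_{w+1}(W\oplus\CC y)$.
\end{lemma}
\begin{proof}
We construct a left inverse, which plays the role of $\partial/\partial y$.

Let $\cE_0$ be the set of weight-preserving linear operators $\varphi$ on $\cS_{\geq4}$ with the following property: for each $f\in\cS_2$ there is $f'\in\cS_2$ such that $\varphi(fg)=f'g$ for all $g\in\cS_{\geq2}$. This is an algebra containing the $\omega_{bc}$, and its elements commute with the $\mu_c$. It is stable under commutation with $\delta:=\mu_a\partial_b$, because \eqref{rules} gives
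$$[\delta,\varphi](fg)=\big(\delta(f')-(\delta f)'\big)g.$$
Let $\cE_1$ be the span of the maps $\varphi\mu_c:\cS_{\geq3}\to\cS_{\geq4}$, for $\varphi\in\cE_0$ and $c\in\ft$. These also commute with multiplications.

For $f\in\g_0$, $b\in\ft$, $\varphi\in\cE_0$ and $\psi\in\cE_1$, define
$$f*\varphi:=[X_f,\varphi],\quad f*\psi:=[X_f,\psi],\quad b*\varphi:=\varphi\mu_b,\quad b*\psi:=\partial_b\psi-\psi\partial_b,$$
the last being an operator on $\cS_{\geq4}$. It lies in $\cE_0$, since
\begin{equation}\label{star}
b*(\varphi\mu_a)=\omega_{ba}\varphi+[\mu_a\partial_b,\varphi].
\end{equation}
The spaces $\cE_0$ and $\cE_1$ are stable under $\g_0$, by the last rule in \eqref{rules}.

We claim that $\cE_0\oplus\cE_1$ is a $\g$-module. The axioms involving an element of $\g_0$ follow from $[X_f,\mu_b]=\mu_{[f,b]}$ and $[X_f,\partial_b]=\partial_{[f,b]}$. For $a,b\in\ft$, equations \eqref{star} and \eqref{rules} give
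$$a*(b*\varphi)+b*(a*\varphi)=[X_{[a,b]},\varphi].$$
Finally, $a*(b*\psi)=[\partial_b\mu_a,\psi]$ on $\cS_{\geq3}$, so \eqref{anticomm} gives the same identity for $\psi$. This proves the claim.

The part $\g^y$ of $\Lie(W\oplus\CC y)$ which is linear in $y$ is the free $U(\g)$-module on $y$. So there is a module map $\rho:\g^y\to\cE_0\oplus\cE_1$ with $\rho(y)=1\in\cE_0$. It sends the span $\ft^y$ of the brackets of odd length to $\cE_0$. Consider the map
$$\ft^y\ot\cS_w\to\cS_w,\qquad\xi\ot g\mapsto\rho(\xi)(g).$$
The part of $\cS_{w+1}(W\oplus\CC y)$ linear in $y$ is the quotient of $\ft^y\ot\cS_w$ by the elements $\sum\xi_i\ot c_ih$, where $h\in\cS_{w-1}$ and $\sum[c_i,\xi_i]=0$. Our map sends such an element to $\rho(\sum[c_i,\xi_i])(h)=0$. Thus it descends to the quotient, and there it sends $yg$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
\textbf{Surjectivity.} We use induction on the level, level zero being clear. Consider a monomial $\{b,\ell\}g$ of weight $w\geq2$, where $b\in\oW$ and $\ell$ is a Lie monomial. We use a second induction on the length of $\ell$. If $\ell\in\oW$, apply $\omega_{b\ell}$ to a lift of $g$. Otherwise, write
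$$\{b,\ell\}g=\{b,\ell g\}-\ell\{b,g\}.$$
The first term is obtained by applying $\partial_b$ to a lift of $\ell g$, which has lower level and weight $w+1$. The second is covered by the second induction.

\textbf{Injectivity.} Let $\cS':=\cS(W\oplus\CC y)$, and let $\g_0':=\cS'_2$. The part of $\cS'$ of even weight is a quotient of $S(\g'_0)$ by a $\g'_0$-stable ideal. So it is a Poisson algebra, with $\{f,-\}=X_f$. The ring $\cS'[y^{-1}]$ is obtained from it by inverting $y^2$ and adjoining a square root of $y^2$. Hence the bracket and the derivations extend uniquely to $\cS'[y^{-1}]$, where again $\{f,-\}=X_f$.

Let $\sigma:\cP\to\cS'[y^{-1}]$ be the Poisson homomorphism which is the identity on $\oW$. By induction on the length of brackets, $\sigma\tau$ is the natural map. So if $\tau g=0$, then $y^ng=0$ for some $n$. Polarizing, we get $y_1\cdots y_ng=0$ for new generators $y_i$. If $g$ has weight at least four, then $g=0$ by Lemma \ref{lem:cancel}.

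\textbf{Ideals.} By the Leibniz rule, $\langle J\rangle_w$ is spanned by the elements $\{x_1,\ldots,x_k,\varrho p\}$, with $x_i\in\oW$, $\varrho\in J$, and $p$ of weight $w+k-2\geq2$. Write $p=\tau g$. Then our element is $\tau(\partial_{x_1}\cdots\partial_{x_k}(\varrho g))$. For $f\in\fa\cap\g_0$ and $h\in S^{\geq2}\ft$, we have
$$\partial_x(fh)=[x,f]h+f\partial_x(h).$$
This lies in $(\fa\cap\g_0)\cS$, because $[x,f]c=[[x,f],c]$ for $c\in\ft$. The last assertion follows by induction on $k$.
\end{proof}

The bijection $\tau$, the operators and the rules \eqref{rules} are natural in $W$. Therefore the theorem, with the same proof of its last assertion, holds for every superspace $W$.

\section{The Poisson algebra of closed forms}\label{sec:closed}
From now on $W:=S^{>0}(V)$, and we identify $\oW$ with $dW\subset\Omega^1$. This inclusion extends to a Poisson homomorphism $\iota:\cP\to\cR$. It takes elements of level $s$ and weight $w$ to closed $(w+2s)$-forms of level $s$. Let
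$$J:=\ker(S^2\oW\to\Omega^2),\qquad\cZ:=\cP/\langle J\rangle,$$
and let $\cZ^s_w$ be the part of $\cZ$ of level $s$ and weight $w$.

\begin{proposition}\label{prop:Z} For $w\geq2$, the induced map $\iota:\cZ_w\to\cR$ is injective, and $\ch\cZ^s_w=H\zeta_{s,w+2s}$.
\end{proposition}

For the proof we fix the degree in $V$, and take $V$ odd, of large dimension. Then $U:=dV$ is even. With $S:=S(U)$, the algebra $\Omega=\Lambda U\ot S$ is the Koszul complex. We call the degree in $\Lambda U$ the \emph{polynomial degree}. Let $\oW_i$ and $C_i$ be the parts of polynomial degree $i$ of $\oW$ and of the algebra $C$ of closed forms. Thus $\oW_0=U$ and $C_0=S$. For $i\geq1$, the $S$-module $C_i$ is generated by $\oW_i\cong\Lambda^{i+1}U$, with linear relations $\Lambda^{i+2}U$. We grade each $C_i$ so that its generators have degree zero.

Let $\PP$ be the space of one-dimensional quotients of $U$, and let $R=\Omega^1_\PP(1)$ be the kernel of $U\ot\cO\to\cO(1)$. Write $\Gamma(\cF):=\bigoplus_{j\geq0}H^0(\cF(j))$. Then $C_i=\Gamma(\mathcal{C}_i)$ for the $0$-regular bundles $\mathcal{C}_0:=\cO$ and $\mathcal{C}_i:=\Lambda^iR(1)$, $i\geq1$.

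\begin{lemma}\label{lem:tensor} The map $C_i\ot_SC_1^{\ot_Sl}\to\Gamma(\mathcal{C}_i\ot\mathcal{C}_1^{\ot l})$ is surjective, and its kernel lies in degree zero.
\end{lemma}
\begin{proof}
Tensoring a module concentrated in degree zero with $C_1$ gives another such module. So by induction it suffices to treat the map $\Gamma(\cF)\ot_SC_1\to\Gamma(\cF\ot R(1))$, for a $0$-regular bundle $\cF$. In degree $j$, the source is the cokernel of
$$\Lambda^3U\ot H^0(\cF(j-1))\to\Lambda^2U\ot H^0(\cF(j)),$$
where the first term is omitted for $j=0$. Tensor $\cF(j)$ with the exact sequences
\begin{gather*}
0\to\Lambda^2R\to\Lambda^2U\ot\cO\to R(1)\to0,\\
0\to\Lambda^3R(-1)\to\Lambda^3U\ot\cO(-1)\to\Lambda^2R\to0.
\end{gather*}
By regularity, $H^1(\cF\ot\Lambda^2R(j))=0$ for $j\geq0$, and $H^1(\cF\ot\Lambda^3R(j-1))=0$ for $j\geq1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
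First, $S(\oW)/(J)=C$. Indeed, $J$ contains all quadratic relations among closed $1$-forms. These rewrite $\oW_i\oW_{i'}$ in terms of $U\oW_{i+i'}$, and they include the linear relations of each $C_i$.

A monomial of $\cP=S(\oW)\ot S(\Lie_{\geq2}\oW)$ has \emph{type} $(a,i)$ if it has $a$ Lie factors of length at least two, and its coefficient in $S(\oW)$ has polynomial degree $i$. Define types in $\cR=\Omega\ot S(\Lie_{\geq2}(V\oplus dV))$ in the same way. We filter both algebras by type, taking the lexicographically smallest type as the leading one. If $\ell$ is a Lie monomial of length at least two, then
\begin{equation}\label{leibniz}
\ell(uv,\ldots)=u\,\ell(v,\ldots)+v\,\ell(u,\ldots)+(\text{terms with more Lie factors}).
\end{equation}
Hence $\iota$ is filtered.

Let $\varrho\in J$ have polynomial degree $n\geq1$, and let $\sum u\ot v$ be its component in $U\ot\oW_n$. By \eqref{leibniz}, the relation $\sum u\,\ell(v,\ldots)=0$ holds in $\gr\cZ$. For $n=1$, these are the relations defining $C_1$. For $n\geq2$, the closed $2$-forms in $C_n$ are an irreducible $GL(U)$-module, so they are spanned by the products in $\oW_1\oW_{n-1}$, which are not all zero. Thus every element of $U\ot\oW_n$ is a component of some $\varrho$, and $U\cdot\ell(\oW_n,\ldots)=0$ in $\gr\cZ$.

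A monomial of weight $w\geq2$ has a coefficient in $S^{\geq2}\oW$, whose image in $C$ lies in $UC$. Consequently, in weights $\geq2$, the space $\gr\cZ$ is a quotient of
$$\mathcal{T}:=C\ot_SS_S\big(\Lie_{\geq2}((S\ot U)\oplus C_1)\big).$$
Here the free Lie superalgebra and the symmetric algebra are formed over $S$, and $C_1$ is odd.

By \eqref{leibniz}, the composite $\mathcal{T}\to\gr\cZ\to\gr\cR$ is induced by the inclusions $C\subset\Omega$ and $C_1\subset S\ot V$. It is therefore a direct sum of direct summands of the natural maps
$$C_i\ot_SC_1^{\ot_Sl}\ot U^{\ot k}\to\Lambda^iU\ot S\ot V^{\ot l}\ot U^{\ot k}.$$
By Lemma \ref{lem:tensor}, these are injective in positive degrees. Elements of degree zero have weight at most one. So in weights $\geq2$, we have $\gr\cZ=\mathcal{T}$, and $\iota$ is injective.

Put $m=w+2s$. The lemma also identifies $\cZ^s_w$, as a $GL(U)$-module, with
$$\bigoplus_{i,k}H^0\big(\PP,\Lambda^iR\ot\mathcal{Q}_{s,k}(m-k)\big).$$
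Here $\mathcal{Q}_{s,k}$ is the part of $S(\Lie_{\geq2}(U\oplus R))$ with $s$ brackets and degree $k$ in $U$, with $R$ regarded as odd. It is a sum of summands of bundles $U^{\ot k}\ot R^{\ot l}$ with $k+l\leq2s$. Since $m-k\geq l+2$, higher cohomology vanishes, and we may take Euler characteristics.

In the Grothendieck group, the odd bundle $R$ is $V$ minus an odd copy of $\cO(1)$. Also, $H^0(\cO(j))=S^j(dV)$ has character $e_j$ for $j\geq0$. So we may mark each letter from $U$ by $t$, replace $\cO(1)$ by $t^{-1}$, multiply by $E(t)$, and take the coefficient of $t^m$. This turns $\Lambda R$ into $H\cdot(1-t^{-1}+t^{-2}-\cdots)$. It turns the power sums of $U\oplus R$ into $-(-t)^ip_i+p_i+(-t)^{-i}$, and hence $\bigoplus_k\mathcal{Q}_{s,k}$ into $\widetilde Q_s(t)$. The coefficient of $t^m$ is thus $H\zeta_{s,m}$.
\end{proof}

\section{The ideals $M_k$}\label{sec:ideals}
Let $V$ be even again. Until the proof of Theorem \ref{thm:ideals}, $L_k$ and $M_k$ refer to $P$. A \emph{word} of length $n\geq1$ is an iterated bracket of $n$ elements of $P_0$, and its \emph{level} is $\lfloor(n-1)/2\rfloor$. We call a word even or odd according to its length. We use the following form of Latyshev's identity \cite{La}:
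\begin{equation}\label{latyshev}
\{a,u\}\{b,v\}+\{a,v\}\{b,u\}=\{a,b,uv\}-u\{a,b,v\}-v\{a,b,u\}.
\end{equation}

\begin{lemma}\label{lem:words} The ideal $M_{2s+1}$ is spanned by the products of words of total level at least $s$. Moreover, $M_{2s+2}=M_{2s+1}\cap P_{\geq2s+1}$.
\end{lemma}
\begin{proof}
Such products lie in $M_{2s+1}$ by Theorem \ref{thm:BJ}. For the converse we use induction on $s$. By Lemma \ref{lem:y}(1) and the Leibniz rule, $M_{2s+3}=P\{V,V,M_{2s+1}\}$.

Apply $\{u,v,-\}$, with $u,v\in V$, to a product of words. A term in which both brackets fall on the same word, or in which one falls on an even word, has larger total level. The other terms pair up into the left side of \eqref{latyshev}, with $a,b$ odd words, times the remaining factors. The right side of \eqref{latyshev} then has larger total level. This proves the first claim.

A product of total level $s$ and order greater than $2s$ contains an even word. So it lies in $M_{2s+2}$ by Theorem \ref{thm:BJ}, which proves the second claim.
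\end{proof}

By Theorem \ref{thm:BJ}, $G:=\bigoplus_sM_{2s+1}/M_{2s+3}$ is a commutative algebra. For even $w\geq0$, let $G^s_w$ be the part of $M_{2s+1}/M_{2s+3}$ of order $2s+w/2$, and put $G_w:=\bigoplus_sG^s_w$. Taking the level $s$ component of $\pi$ on $G^s_w$ defines an algebra homomorphism $\bar\pi:G\to\cR$.

The inclusion $W\subset P_0$ gives a Lie homomorphism $\g\to P$. Let $a,b,u,v$ be odd words of total level $s$. Then the right side of \eqref{latyshev} lies in $M_{2s+3}$, by Theorem \ref{thm:BJ}. So the product $\{c_1,c_2\}\cdots\{c_{w-1},c_w\}\in G_w$ is alternating in the odd words $c_i$. We obtain multiplicative maps
$$\Psi:\cS_w\to G_w\qquad(w\geq2\text{ even}),$$
whose images we denote by $Z_w=\bigoplus_sZ^s_w$.

\begin{lemma}\label{lem:Psi} For even $w\geq2$, we have $\bar\pi\Psi=\iota\tau$ and $G_w=P_0Z_w$. Moreover, $Z^s_w$ is contained in the image of $L_{2s+2}$.
\end{lemma}
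\begin{proof}
We show by induction on length that $d\bar\pi(c)=\iota\tau(c)$ for odd words $c$, and $\bar\pi(f)=\iota\tau(f)$ for even words $f$. For odd words $a,b$, we have $\bar\pi\{a,b\}=d\bar\pi(a)\,d\bar\pi(b)$, as required. Next, $\bar\pi(f)$ is closed, so $\bar\pi\{f,c\}$ is $\{\bar\pi f,\bar\pi c\}$ plus a product of two exact forms. Its differential is $\{\bar\pi f,d\bar\pi c\}$, as required.

By Lemma \ref{lem:words}, $G^s_2$ is the part of $M_{2s+2}$ of the lowest order, $2s+1$. Hence $G_2=P_0Z_2$. The same lemma shows that $G_w$ is spanned by products of $w/2$ elements of $G_2$. So $G_w=P_0Z_w$.

Finally, let $a,b$ be odd words and $g$ a product of even words, of total level $s$ altogether. Then $\{a,b\}g=\{a,bg\}-b\{a,g\}$. The first term lies in $L_{2s+2}$ by Theorem \ref{thm:BJ}, and the second has total level $s+1$.
\end{proof}

\begin{proposition}\label{prop:G} Let $w\geq4$ be even. Then $\bar\pi$ is injective on $G_w$, and
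$$Z^s_w\cong\cZ^s_w,\qquad G^s_w/Z^s_w\cong\cZ^s_{w+1}.$$
Moreover, $Z^s_w$ is the part of $B_{2s+2}(P)$ of order $2s+w/2$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:tau}, we may regard $\Psi$ as a map on $\cP_w$. There is an isomorphism $P_1\cong\Omega^2$ sending $\{f,g\}$ to $df\,dg$. So the map $\g\to P$ kills $J$, and hence the Lie ideal which $J$ generates. By Theorem \ref{thm:tau} again, $\Psi$ descends to a surjection $\cZ_w\to Z_w$. Its composite with $\bar\pi$ is $\iota$, which is injective by Proposition \ref{prop:Z}. Thus $Z_w\cong\cZ_w$, and $\bar\pi$ is injective on $Z_w$.

Next, define
$$\kappa:\cP_{w+1}\to G_w/Z_w,\qquad\kappa(df\cdot p):=f\,\Psi(p)\qquad(f\in W,\ p\in\cP_w).$$
The algebra $\cP$ is a free $S(\oW)$-module on elements of weight $\leq0$. So to see that $\kappa$ is well defined, we need only check that
$$f\,\Psi(df'\cdot p')+f'\,\Psi(df\cdot p')\in Z_w\qquad(p'\in\cP_{w-1}).$$
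We may assume that $p'=dg\cdot p''$. Then $p''=\tau h$ for some $h\in\cS_{w-2}$, by Theorem \ref{thm:tau}. The sum above equals
$$(f\{f',g\}+f'\{f,g\})\Psi(h)=\{ff',g\}\Psi(h),$$
which lies in $Z_w$.

The space $\langle J\rangle_{w+1}$ is spanned by elements $p\{x_1,\ldots,x_k,\varrho\}$ with $\varrho\in J$, and here $p$ has positive weight. So it lies in $\oW\cdot\langle J\rangle_w$, and $\kappa$ descends to $\cZ_{w+1}$. By Lemma \ref{lem:Psi}, $\kappa$ is surjective and $d\bar\pi\kappa=\iota$. Since $\iota$ is injective on $\cZ_{w+1}$, we conclude that $\kappa$ is bijective, and that $Z_w$ is the kernel of $d\bar\pi$ on $G_w$. In particular, $\bar\pi$ is injective on $G_w$.

For $g\in M_{2s+1}$, the level $s$ component of $\pi\{f,g\}$ is a product of two exact forms. So the image of $L_{2s+2}$ in $G^s_w$ is killed by $d\bar\pi$, and by Lemma \ref{lem:Psi} it equals $Z^s_w$. Finally, $L_{2s+2}\cap M_{2s+3}=L_{2s+3}$ by Proposition \ref{prop:L}.
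\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
Let $f\in P_r$, with $r\geq2s$ and $\pi(f)\in\cR^{\geq s}$. Suppose that $f\in M_{2j+1}(P)$ for some $j<s$. Its class in $G^j$ has weight $2(r-2j)\geq4$, and is killed by $\bar\pi$. So $f\in M_{2j+3}(P)$ by Proposition \ref{prop:G}. By induction, $f\in M_{2s+1}(P)$. Together with Lemma \ref{lem:words}, \eqref{easy} and Lemma \ref{lem:phi}, this gives
\begin{multline*}
P_{\geq k}\cap\pi^{-1}(\cR^{\geq\lfloor k/2\rfloor})\subset M_{k+1}(P)\subset\gr M_{k+1}(A)\\
\subset\gr(F^k\cap I_{\lfloor k/2\rfloor})\subset P_{\geq k}\cap\pi^{-1}(\cR^{\geq\lfloor k/2\rfloor}).
\end{multline*}
All these inclusions are therefore equalities. This proves (1), and shows that $\gr M_k(A)=M_k(P)$.

By Lemma \ref{lem:y}(1), a multilinear element of $L_{2s+2}(A)$ can be written as $\sum_{x\neq y}[x,g_x]$ with $g_x\in M_{2s+1}(A)$. By Lemma \ref{lem:y}(2), the terms of lowest order cannot cancel. Hence $\gr L_{2s+2}(A)=L_{2s+2}(P)$ for all $s\geq0$. For $s\geq1$, Proposition \ref{prop:L} now gives
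$$\gr\big(L_2(A)\cap M_{2s+1}(A)\big)\subset L_2(P)\cap M_{2s+1}(P)=L_{2s+1}(P)\subset\gr L_{2s+1}(A).$$
This proves (2), and shows that $\gr L_k(A)=L_k(P)$ for all $k$.
\end{proof}

\section{Applications of Theorem \ref{thm:ideals} to the modules $B_k$ and $N_k$}\label{sec:characters}

\begin{proof}[Proof of Theorem \ref{thm:characters}]
By the preceding proof, we may compute in $P$. For even $w\geq4$, Propositions \ref{prop:Z} and \ref{prop:G} give
$$\ch G^s_w=H(\zeta_{s,w+2s}+\zeta_{s,w+2s+1})=H\alpha_{s,w+2s}.$$
So the part of $P/M_{2s+1}$ of order $r$ has character $H\chi_{s,r}$. By Lemma \ref{lem:words}, $N_{2s+1}$ is the part of $M_{2s+1}$ of order $2s$. Likewise, $N_{2s+2}$ is the sum of the part of order $2s+1$ and the spaces $G^s_w$ with $w\geq4$. This gives the first two formulas.

Summing the first formula of Proposition \ref{prop:L} over $r$, we get
$$\ch B_{2s+1}=(1-p_1)\ch M_{2s+1}.$$
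Since $\ch P=1/(1-p_1)$, the third formula follows.

Finally, Proposition \ref{prop:G} gives
$$\ch B_{2s+2}=l_{2s+2,2s+1}+H\sum_{i\geq2}\zeta_{s,2s+2i}.$$
For $1\leq j\leq s$, it also gives $l_{2j+1,s+j}=l_{2j,s+j}-H\zeta_{j-1,2s+2}$. Hence, by Proposition \ref{prop:L},
$$l_{2j+2,s+j+1}=l_{2j,s+j}-H\zeta_{j-1,2s+2}+(p_1-1)H(Q_{s+j}-\chi_{j,s+j}).$$
We add these equations for $j=1,\ldots,s$, and insert the value of $l_{2,s+1}$ from Proposition \ref{prop:L}. The result is the fourth formula.
\end{proof}

\begin{example} We have $Q_1=e_2$, $Q_2=s_{(2,1)}+s_{(2,2)}+e_4$, and $\alpha_{0,m}=e_m$. The third formula gives $\ch B_3=1+(p_1-1)H\sum_ie_{2i}$, in agreement with \cite{BJ}. Next, $\widetilde Q_1(t)=(1+t)(e_2+th_2-t^{-1}e_1)$. So for $m\geq4$,
$$\zeta_{1,m}=h_2e_{m-2}+e_2e_{m-1}-e_1e_m=s_{(3,1^{m-3})}+s_{(2,1^{m-2})}+s_{(2,2,1^{m-3})},$$
and the fourth formula gives \eqref{B4}. The formulas also reproduce the decompositions of $B_4(A_3)$, $B_5(A_3)$ and $B_6(A_2)$ listed in \cite{AJ}, and Stoyanova-Venkova's decomposition of $A/M_5$ \cite{HM}.
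\end{example}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
At $t=-1$, our substitution sends every $p_i$ to $1$, which means evaluating on an even line. Hence $\widetilde Q_s(-1)=0$ for $s\geq1$. It follows that $\sum_m\zeta_{s,m}t^m$ for $s\geq1$, like $\sum_m\alpha_{s,m}t^m$ for $s\geq0$, is $E(t)$ times a Laurent polynomial in $t$.

Summing the coefficients of such a series over all even $m\geq m_0$ gives a combination of $1$, $E(1)$ and $E(-1)$, with coefficients in $\mathbb{Q}[p_1,p_2,\ldots]$. Each $\zeta_{0,m}$ has this form as well. Since $HE(-1)=1$, Theorem \ref{thm:characters} gives for $k\geq3$
$$\ch B_k=f_0+f_1H+f_2HE(1),\qquad f_i\in\mathbb{Q}[p_1,p_2,\ldots].$$
For $A_{m|n}$, we have
$$H=\frac{\prod(1+v_b)}{\prod(1-u_a)},\qquad E(1)=\frac{\prod(1+u_a)}{\prod(1-v_b)},$$
which proves the first claim. The second follows by applying the Pieri rule to $\ch B_k/H=f_0E(-1)+f_1+f_2E(1)$.
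\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
The ideals $I_s$ satisfy $I_sI_{s'}\subset I_{s+s'}$. They are stable under any endomorphism $\sigma$ of $A$, because $\phi\sigma=\tilde\sigma\phi$ for the endomorphism $\tilde\sigma:x\mapsto\phi(\sigma x)$ of the differential algebra $\Omega A$. Hence they are stable under derivations. Also, $DF^r\subset F^{r+1}$.

Put $x=x_1$, $y=x_2$, $c=[x,y]$ and $z=[x_3,x_4]$. As $(dx\,dy)^2=0$ in $\Omega$, we have $c^2\in F^2\cap I_1=M_3$. We claim that $[x,c^2]\in I_2$. This element lies in $F^3$ and has degree five, so only the $4$-form of level one in its image needs to be checked. That form is $dx\,d(2\{x,y\}dx\,dy)=0$.

For $j\geq1$, let $g_j:=[x,c^{2j}]$ and $g'_j:=[y,g_j]$. Then $g_j\in L_{2j+2}\cap I_{j+1}$ and $g'_j\in L_{2j+3}$. Their classes in $P_{2j+1}$ and $P_{2j+2}$ are nonzero, since they contain the monomials $\{x,y\}^{2j-1}\{x,x,y\}$ and $\{x,y\}^{2j-1}\{y,x,x,y\}$, respectively. So they are nonzero in $B_{2j+2}$ and $B_{2j+3}$.

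By Theorem \ref{thm:ideals}, we have $Dg_j\in L_2\cap F^{2j+2}\cap I_{j+1}=L_{2j+3}$. Next,
$$Dg'_j=[y,Dg_j+g_jz]+[x_3,[x_4,yg_j]]-[x_4,[x_3,yg_j]].$$
The elements $Dg_j$, $g_jz$ and $[x_i,yg_j]$ lie in $F^{2j+2}\cap I_{j+1}=M_{2j+3}$. So $Dg'_j\in L_{2j+4}$, by Theorem \ref{thm:BJ}.
\end{proof}

\section{Open questions}\label{sec:open}
Theorem \ref{thm:characters} determines $B_k$ and $N_k$ as Schur functors, and hence their composition factors over $W_n$. It does not determine the extensions between these factors, and some of its formulas involve cancellation.

\begin{question} Which extensions of $W_n$-modules occur in $B_k$? Is there a combinatorial rule, without signs, for the multiplicities $m_{k,\lambda}$?
\end{question}

Our proofs use characteristic zero throughout. Theorem \ref{thm:BJ} is known to fail in characteristic three \cite[Section 3]{AE}.

\begin{question} For given $k$, in which characteristics does Theorem \ref{thm:ideals} remain true?
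\end{question}

\end{document}
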